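\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\hp}{\hat\pi_1}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
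\DeclareMathOperator{\sh}{sh}

\title[Threefolds with infinite fundamental group]{On birationality of pluricanonical maps of threefolds with infinite algebraic fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a minimal 3-fold of general type with infinite algebraic fundamental group. We show that $|nK_X|$ defines a birational map for every $n\geq 5$, and this bound is sharp. We also show that $K_X^3\geq 1$ if $q(X)=0$. The proofs rest on a birationality criterion obtained by averaging the smallest vanishing orders of pluricanonical forms, and on volume inequalities in the tower of \'etale covers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic task of explicit birational geometry is to find the degree from which pluricanonical maps become birational. The known 3-folds with the worst behaviour are simply connected. One expects much better bounds when the fundamental group is infinite.

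For a minimal surface of general type, Enrico Bombieri showed that $|nK|$ defines a birational map for $n\geq 5$ (\cite{Bom}). For a minimal 3-fold of general type, the work of Jungkai A. Chen and Meng Chen gives $n\geq 57$ (\cite{Chen18}), and Zhengjie Yu obtained $n\geq 14$ when $p_g>0$ (\cite{Yu}). The bound $n\geq 5$ was reached by Jungkai A. Chen, Meng Chen and De-Qi Zhang in the Gorenstein case (\cite{CCZ}), and by Gueorgui Todorov for large volume (\cite{Tod}).

J\'anos Koll\'ar began the study of 3-folds of general type with infinite algebraic fundamental group. He proved that $P_2\geq 1$ and $P_4\geq 2$, and deduced birationality for $n\geq 49$ (\cite{Kol}). A theorem of Meng Chen turns $P_4\geq2$ into $n\geq 26$ (\cite{Chen04}). The sharp bound has been known for irregular 3-folds. There Jungkai A. Chen and Christopher D. Hacon obtained $n\geq 7$ (\cite{CH}); Jungkai A. Chen, Meng Chen and Zhi Jiang obtained $n\geq 6$ (\cite{CCJ}); and the same three authors with Jheng-Jie Chen obtained $n\geq 5$ (\cite{CCCJ}).

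We find the sharp bound in Koll\'ar's setting.

\begin{theorem}\label{thmMain}
Let $X$ be a minimal 3-fold of general type with infinite algebraic fundamental group. Then $|nK_X|$ defines a birational map for every $n\geq 5$.
\end{theorem}

\begin{theorem}\label{thmVol}
Let $X$ be a minimal 3-fold of general type with infinite algebraic fundamental group and $q(X)=0$. Then $K_X^3\geq 1$.
\end{theorem}

Without an assumption on the fundamental group, the smallest volume is $\frac1{420}$, by Pinxian Bie, Peien Du and Zhengjie Yu (\cite{BDY}). In Theorem~\ref{thmMain}, the number 5 cannot be lowered and the assumption cannot be dropped.

\begin{example}
Let $S$ be a minimal surface with $K_S^2=1$ and $p_g=2$, and let $C$ be a curve of genus 2. Then $S\times C$ has infinite algebraic fundamental group, and $|4K|$ does not define a birational map.
\end{example}

\begin{example}[\cite{IF}]
On $X_{46}\subset\bP(4,5,6,7,23)$, the system $|26K|$ does not define a birational map.
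\end{example}

When $q=0$ there is no Albanese map, and birationality does not descend from an \'etale cover. We therefore use the covers to obtain numerical information on $X$ itself. This follows the idea of Rita Pardini (\cite{Par}, see also \cite{BPS}), with a count of lattice points in place of the multiplication maps of an abelian variety.

The resulting volume bound is too small for the usual cutting of log canonical centers. Our criterion uses a truncated form of the basis type divisors of \cite{FO,BJ}, and bases compatible with two filtrations as in \cite{AZ}. It is close in spirit to recent work on Fujita's conjecture (\cite{Han,OAI}).

Section~\ref{secP} collects the results that we quote. The criterion is proved in Section~\ref{secCrit}. Sections~\ref{secVol} and~\ref{secP2} establish Theorem~\ref{thmVol}. Section~\ref{secSub} excludes the exceptions to the criterion, and Section~\ref{secEnd} completes the proof of Theorem~\ref{thmMain}.

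\section{Preliminaries}\label{secP}

The ground field is $\bC$. A \emph{canonical 3-fold} is a projective 3-fold with canonical singularities and ample canonical divisor. We write $\hp$ for the algebraic fundamental group. It is unchanged by resolving klt singularities (\cite{Tak}), so we may pass between smooth, minimal and canonical models.

A \emph{cover} is a connected finite \'etale cover. A cover of degree $d$ multiplies $K^3$, $\chi(\OO)$ and $P_m$ ($m\geq2$) by $d$. For a subvariety $Z\subset X$ with resolution $\widetilde Z$, we denote by $\Pi(Z)$ the image of $\hp(\widetilde Z)$ in $\hp(X)$. The \emph{genus} of a curve is its geometric genus. A subvariety through a very general point belongs to a covering family with a simultaneous resolution. In particular, it is of general type if $X$ is.

We use Newton--Okounkov bodies as in \cite{KK}, with the degree-lexicographic order on monomials.

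\begin{theorem}[{\cite[Theorem 1.3]{CCCJ}}]\label{thmIrr}
If $X$ is an irregular 3-fold of general type, then $|nK_X|$ defines a birational map for $n\geq5$.
\end{theorem}

The next theorem describes Koll\'ar's Shafarevich maps.

\begin{theorem}[{\cite[Section 4]{Kol}}]\label{thmSh}
Let $X$ be a canonical 3-fold.
\begin{enumerate}
\item For a closed normal subgroup $H\subset\hp(X)$, there is a dominant rational map $\sh^H$ on $X$, proper with connected fibers over an open set, with the following property. A subvariety $Z$ through a very general point is mapped to a point if and only if $\Pi(Z)$ has finite image in $\hp(X)/H$.
\item On a suitable cover $X_1$, the map $\sh=\sh^{\{1\}}$ induces an isomorphism $\hp(X_1)\cong\hp(\Sigma_1)$, where $\Sigma_1$ is a smooth projective model of its target.
\end{enumerate}
\end{theorem}

We put $\gamma(X)=\dim\Sigma_1$. The following facts on surfaces are classical.

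\begin{theorem}[\cite{Bom,Cil,Deb,Xiao}; see {\cite[Section 1]{MP}}]\label{thmSurf}
Let $S$ be a minimal surface of general type, and let $\chi=\chi(\OO_S)$.
\begin{enumerate}
\item $K_S^2\geq2\chi-6$. If $q>0$, then $K_S^2\geq 2p_g$.
\item If $p_g>0$, then $|2K_S|$ is free, and $|3K_S|$ defines a birational map unless $(K_S^2,p_g)=(1,2)$ or $(2,3)$. In the last case $|K_S|$ defines a double cover of $\bP^2$.
\item If $q=0$ and $K_S^2<\frac83\chi$, then $\hp(S)$ is finite.
\item If $q>0$ and $K_S^2\leq3$, then $q=1$, the Albanese fibers have finite image in $\hp(S)$, and $\hp(S)$ has finite commutator subgroup. These fibers have genus 2 if $K_S^2=2$.
\item If $K_S^2\geq2$, then $K_S\cdot C\geq2$ for every curve $C$ through a very general point.
\end{enumerate}
\end{theorem}

For (4), note that a multiple Albanese fiber would force $K_S^2\geq4$. We need the following case of the adjunction theorem of Osamu Fujino and Kenta Hashizume.

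\begin{theorem}[\cite{FH}]\label{thmAdj}
Let a curve $C$ of genus $g$ be an lc center of a projective pair $(X,\Delta)$. The discriminant $\Delta_C$ on $\widetilde C$ is effective, and
\[
(K_X+\Delta)\cdot C\geq 2g-2+\deg\Delta_C .
\]
If the pair is not lc at $z\in C$, then $\Delta_C$ has a coefficient $>1$ over $z$. If $z$ lies on an lc center not containing $C$, then $\Delta_C$ has a coefficient $\geq1$ over $z$.
\end{theorem}

By its definition, $\Delta_C$ is compatible with covers and with adding a $\bQ$-Cartier divisor not containing $C$.

\begin{theorem}[\cite{Gue}, {\cite[Theorem 3.3]{Lan}}]\label{thmSS}
Let $X$ be a canonical 3-fold, and let $H$ be a very ample multiple of $K_X$. Then $T_X$ is $H$-semistable. A torsion free sheaf $\mathcal F$ of rank $r$ with $\mu_{\max}(\mathcal F)\geq 0$ satisfies
\[
h^0(\mathcal F)\leq rH^3\binom{\mu_{\max}(\mathcal F)/H^3+\ln(r+1)+3}{3}.
\]
\end{theorem}

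\section{A birationality criterion for threefolds}\label{secCrit}

In this section $X$ is a canonical 3-fold with $q(X)=0$. We write $K=K_X$ and $V=K^3$. The function
\[
\theta(\lambda)=\frac{1-(1-\lambda)^{4/3}}{\lambda}
\]
is strictly decreasing on $(0,1]$, and $\theta(1)=1$.

\begin{theorem}\label{thmCrit}
Assume that $V\geq1$ and that $|nK|$ does not define a birational map for some $n\geq5$. Then one of the following passes through a very general point:
\begin{enumerate}
\item[(a)] a surface $S$ with $K^2\cdot S\leq\theta(1/V)^{-2}$;
\item[(b)] a curve $C$ of genus 2 with $K\cdot C<1$;
\item[(c)] a curve $C$ of genus 2 with $K\cdot C=V=1$ and $\Pi(C)=\hp(X)$.
\end{enumerate}
\end{theorem}

Fix $m_0$ such that $m_0K$ is very ample. The letters $m,m',m_1,m_2$ denote multiples of $m_0$, with $m$ large. Put $R_m=H^0(mK)$. Let $B\sim_\bQ\eta K$ be effective with $(X,B)$ klt. Let $A_B(E)$ be the log discrepancy of a prime divisor $E$ over $X$, and write $A=A_0$.

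\begin{definition}
Let $a_1(E)\leq\dots\leq a_{P_m}(E)$ be the vanishing sequence of $R_m$ along $E$. For $1\leq k\leq P_m$ and a smooth point $x$, put
\[
\sigma_k(E)=\frac1{mk}\sum_{i\leq k}a_i(E),\qquad
\delta_k(x)=\inf_E\frac{A_B(E)}{\sigma_k(E)},
\]
where the center of $E$ is required to contain $x$.
\end{definition}

For a complete flag $R_m=F_1\supset F_2\supset\cdots$, let $\fb_k$ be the product of the base ideals of $F_1,\dots,F_k$. Then $\ord_E\fb_k\leq mk\sigma_k(E)$, with equality if the flag refines the filtration by $\ord_E$. Thus $\delta_k(x)/mk$ is the infimum over all flags of the lc threshold of $\fb_k$ at $x$. These thresholds are constructible in families. Hence $\delta_k$ is constructible, and it is computed by some $E$ whenever it is finite.

\begin{proposition}\label{propSep}
Let $x\neq y$ be smooth points with $c=\delta_k(x)\geq\delta_k(y)$ and $c+\eta<4$. Assume that every divisor computing $\delta_k(x)$ has center $\{x\}$. Then for each $n\geq5$, some section of $nK$ vanishes at $y$ and not at $x$.
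\end{proposition}

\begin{proof}
Let $E$ and $E'$ compute $\delta_k(x)$ and $\delta_k(y)$. Let $\Lambda\subset R_{mk}$ be defined by $\ord_E\geq mk\sigma_k(E)$ and $\ord_{E'}\geq mk\sigma_k(E')$.

Let $G$ be any prime divisor over $X$. A general $k$-dimensional subspace of $R_m$ has vanishing sequence $a_1,\dots,a_k$ along each of $E,E',G$. It has a basis compatible with both $\ord_E$ and $\ord_{E'}$. The product of this basis lies in $\Lambda$, and its order along $G$ is at most $mk\sigma_k(G)$.

Thus $(X,B+\frac c{mk}\Lambda)$ is not klt at $x$ or at $y$, and each non-klt place whose center contains $x$ computes $\delta_k(x)$. So $x$ is isolated in the non-klt locus. We conclude by Nadel vanishing.
\end{proof}

Now let $E$ compute $c=\delta_k(x)<4$, and assume that its center $Z$ has positive dimension. Let $\fa_t$ be the ideal sheaf $\{\ord_E\geq t\}$. Let $z\in Z$ be a smooth point of $X$. For $0\neq s\in R_m$ with $\ord_Es=a$, put
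\[
j_z(s)=\max\{j\mid s\in\fm_z^j\fa_a+\fa_{a+1}\}.
\]
The pairs $(\ord_E,j_z)$, ordered lexicographically, filter $R_m$. Take a compatible basis $s_1,s_2,\dots$ in increasing order, and put
\[
J_z=\frac1{mk}\sum_{i\leq k}j_z(s_i).
\]
We bound $J_z$ first from above and then from below.

\begin{proposition}\label{propUpper}
With this notation, the following hold.
\begin{enumerate}
\item If $Z$ is a surface, then $cJ_x\leq3-\mult_xZ$.
\item If $Z$ is a curve of genus $g$ and $J_x>0$, then $Z$ is smooth at $x$, $cJ_x\leq1$, and
\[
(1+c+\eta)K\cdot Z\geq2g-2+cJ_x.
\]
\item In (2), let $k=P_m$ and let $z\neq x$ be a smooth point of $X$ and $Z$. Then we may add $\min\{1,cJ_z\}$ to the right-hand side. We may add a further 2 if two components of the preimage of $Z$ in some cover meet.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $w=c/mk$ and $T=mk\sigma_k(E)$, so that $wT=A_B(E)$. Let
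\begin{equation}\label{eqIdeal}
\fb\subset\fm_z^{mkJ_z}\fa_T+\fa_{T+1},
\end{equation}
and assume that $(X,B+\fb^w\fm_z^\beta)$ is lc at $z$. We claim that $(X,B+\fa_T^w\fm_z^{cJ_z+\beta})$ is lc at $z$.

Let $t<1$. By the summation formula for multiplier ideals (\cite{JM}), there are $w_1,w_2\geq0$ with $w_1+w_2=tw$ such that
\[
(X,B+\fm_z^{mkJ_zw_1+t\beta}\fa_T^{w_1}\fa_{T+1}^{w_2})
\]
is klt at $z$. Testing on $E$ gives $w_2<(1-t)wT$. The claim follows as $t\to1$.

The flag defined by $s_1,s_2,\dots$ for $z=x$ gives an ideal $\fb_k$ satisfying \eqref{eqIdeal}, and $(X,B+\fb_k^w)$ is lc at $x$. Moreover, $Z$ is an lc center of $(X,B+\fa_T^w)$. Blowing up $x$ gives (1).

Let $Z$ be a curve. The lc threshold of $\fm_z$ is at most the dimension of the minimal lc center through $z$ (\cite{Hel}, see also \cite{Han}). Thus the claim gives
\begin{equation}\label{eqBeta}
cJ_z+\beta\leq1 .
\end{equation}
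Since $J_x>0$, the point $x$ is not an lc center of $(X,B+\fa_T^w)$. So $Z$ is the minimal center at $x$, and it is smooth there.

Let $\Delta=B+w\sum_{i\leq k}D_i$, where $D_i$ is a general member of $F_i$. Add to $\Delta$ a multiple of a general hypersurface through $x$. By \eqref{eqBeta} and Theorem~\ref{thmAdj}, $\Delta_Z$ has coefficient at least $cJ_x$ at $x$. This gives (2).

For (3), let the $D_i$ instead come from a basis compatible with the filtrations at both $x$ and $z$. The pair is lc at $x$, and the product of the basis satisfies \eqref{eqIdeal} at both points. Thus $\Delta_Z$ has coefficients at least $cJ_x$ and $\min\{1,cJ_z\}$ there. Suppose that two components meet in a cover. By Theorem~\ref{thmAdj}, each has a branch with coefficient at least 1 at the common point. These give two distinct branches of $Z$ at a singular point.
\end{proof}

\begin{proposition}\label{propLower}
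Let $m\to\infty$ and $k/P_m\to\lambda>0$, where $E$ may depend on $m$. Assume that either $k=P_m$, or $B=0$ and $\lambda<1$.
\begin{enumerate}
\item If $Z$ is a curve, then $J_x>0$. At every smooth point $z$ of $X$ and $Z$,
\[
J_z\geq\tfrac14\theta(\lambda)\min\{K\cdot Z,2\}-o(1).
\]
\item If $Z$ is a surface, $B=0$ and $\lambda<1$, then
\[
J_x\geq\tfrac12\theta(\lambda)\sqrt{K^2\cdot Z/\mult_xZ}-o(1).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $I\subset\bigoplus R_{m'}$ be the ideal $\{\ord_E\geq a_k(E)\}$ if $\lambda<1$, and let $I=0$ if $k=P_m$. Put $h(m')=\dim R_{m'}/I_{m'}$ and $\tau=(1-\lambda)^{1/3}$. We first show that, uniformly for $m'=tm\leq m$,
\begin{equation}\label{eqHilb}
h(m')\geq\bigl(t^3-\max\{0,t-1+\tau\}^3-o(1)\bigr)P_m .
\end{equation}

We may assume $\lambda<1$. The curve $Z$ is a non-klt center of a divisor $\bQ$-linearly equivalent to $cK$. By Nadel vanishing and Castelnuovo--Mumford regularity, a nonzero section of some fixed degree $m_1$ vanishes on $Z$. Multiplication by it gives $\dim I_{m-m_1}\leq P_m-k$.

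Fix a leading monomial valuation $\nu$, with body $\Delta(K)$. For large $l$ divisible by $m_0$, the set $\nu(R_l)$ contains all lattice points of a slightly shrunken copy of $l\Delta(K)$. Also $\nu(I_{m'+l})\supset\nu(I_{m'})+\nu(R_l)$. Thicken these sets by unit cubes and apply the Brunn--Minkowski inequality. If $I_{m'}\neq0$, we get
\[
(\dim I_{m'+l})^{1/3}\geq(\dim I_{m'})^{1/3}+(1-o(1))P_l^{1/3}.
\]
The error does not depend on $I$. This proves \eqref{eqHilb}.

Let $u\in R_{m_2}$ not vanish on $Z$. Multiplication by $u^l$ preserves $\ord_E$ and raises $j_z$ by at least $lj_z(u)$. Hence at least $h(m-lm_2)$ of $s_1,\dots,s_k$ have $j_z\geq lj_z(u)$. Thus
\begin{equation}\label{eqCount}
mkJ_z\geq j_z(u)\sum_{l\geq1}h(m-lm_2).
\end{equation}
With \eqref{eqHilb}, this gives $J_z\geq\frac14\theta(\lambda)j_z(u)/m_2-o(1)$. In particular $J_x>0$.

An integral curve of degree at least $D$ imposes at least $Dj-D^2$ conditions on forms of degree $j$. So for each $\epsilon>0$ there is an $m_2$, independent of $Z$, for which we can choose $u$ with $j_z(u)\geq(\min\{K\cdot Z,2\}-\epsilon)m_2$. This proves (1).

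(2) Since $a_k(E)>m/4$, we have $K^2\cdot Z\leq4V$. As $q(X)=0$, we may assume that the linear equivalence class of $Z$ is fixed. Put $v(t)=\vol(K-tZ)$ and $\psi^2=-v'/3$, so that $\psi(0)^2=K^2\cdot Z$. Define $t_0$ by $v(t_0)=(1-\lambda)V$. Since $v^{1/3}$ is concave, we have $\psi\geq\psi(0)(v/V)^{1/3}$. Thus
\[
\int_0^{t_0}\psi^3\,dt\geq\tfrac14\psi(0)V\lambda\theta(\lambda).
\]

Let $\mu=\mult_xZ$, and let $n_a$ be the number of $s_i$ with $\ord_Zs_i=a$. At most $\mu\binom{j+1}2$ of them have $j_x<j$. So the sum of their $j_x$ is at least $\frac23n_a\sqrt{2n_a/\mu}-O(n_a)$. The functions $n_{\lfloor tm\rfloor}/m^2$ converge weakly to $\psi^2/2$. By convexity,
\[
mkJ_x\geq\frac{m^4}{3\sqrt\mu}\int_0^{t_0}\psi^3\,dt-o(m^4).
\]
Since $k\sim\lambda Vm^3/6$, this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCrit}]
There are very general points $x\neq y$ such that a section of $nK$ vanishes at $x$ if and only if it vanishes at $y$. If the center of $E$ contains $x$, then
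\begin{equation}\label{eqIzumi}
\ord_Es\leq A(E)\mult_xs\leq c_0mA(E)\qquad(0\neq s\in R_m)
\end{equation}
for a constant $c_0$, and likewise for $y$.

First take $B=0$. Then $\delta_k(x)=\delta_k(y)$ by constructibility; call this number $\delta_k$. By \eqref{eqIzumi}, $0\leq\delta_k^{-1}-\delta_{k-1}^{-1}\leq c_0/k$. Let $k_m$ be the least $k$ with $\delta_k<4$, and let $k_m=P_m$ if there is none. Put $\lambda=\liminf k_m/P_m$.

If $\delta_k<4$, then by \eqref{eqIzumi} a subspace of codimension less than $k$ has multiplicity $>m/4$ at $x$. Thus $\lambda>0$. Counting monomials gives
\begin{equation}\label{eqPoint}
\sigma_k(E_x)\geq\frac{3(6k)^{1/3}}{4m}-o(1)
\end{equation}
for the blow-up $E_x$ of $x$. Thus $\lambda\leq1/V$.

\medskip
\textbf{Case 1}. $\lambda<1$.

Take $k=k_m$ along a subsequence with $k/P_m\to\lambda$. Then $c=\delta_k\to4$. By Proposition~\ref{propSep}, some $E$ computing $\delta_k(x)$ has a center $Z$ of positive dimension. We compare Propositions~\ref{propUpper} and~\ref{propLower}. Degrees of subvarieties form a discrete set, so the error terms can be dropped.

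If $Z$ is a surface of multiplicity $\mu$ at $x$, then $2\theta(\lambda)\sqrt{K^2\cdot Z}\leq\sqrt\mu(3-\mu)\leq2$. This gives (a).

If $Z$ is a curve, then $K\cdot Z\leq\theta(\lambda)^{-1}<1$ and $2g-2\leq(5-\theta(\lambda))K\cdot Z<4$. This gives (b).

\medskip
\textbf{Case 2}. $\lambda=1$.

Then $V=1$ and $\delta_{P_m}\to4$. From now on $k=P_m$. We may assume that (a) fails.

For a surface $S$ through $x$ or $y$, concavity gives $\vol(K-tS)^{1/3}\leq1-tK^2\cdot S$ while $K-tS$ is big. By \cite[Corollary 3.6]{BJ}, $\sigma_k(S)\leq(1+o(1))/(4K^2\cdot S)$ uniformly in $S$. This stays below $\frac14$ by a fixed amount.

Take a basis compatible with $\mult_x$ and $\mult_y$, and let $D_1\sim_\bQ K$ be the normalized sum of its divisors. By \eqref{eqPoint}, it has multiplicity at least $\frac34-o(1)$ at both points. Since $2(0.79)^3<1$, some effective $D_2\sim_\bQ K$ has multiplicity at least $0.79$ at both points. A suitable convex combination gives a fixed $D\sim_\bQ K$ and $\rho>0$ such that
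\begin{itemize}
\item $D$ has multiplicity at least $\frac34(1+2\rho)$ at $x$ and $y$;
\item every component of $D$ through $x$ or $y$ has coefficient less than $\frac14$.
\end{itemize}

Now take $B=\eta D$. We let first $m\to\infty$ and then $\eta\to0$. After exchanging the points, we may assume $c=\delta_k(x)\geq\delta_k(y)$. By \eqref{eqIzumi} and \eqref{eqPoint},
\[
4-O(\eta)-o(1)\leq c\leq4-(1+2\rho)\eta+o(1).
\]
So $c+\eta<4$, and some $E$ computing $c$ has a center of positive dimension. We have $A(E)=\eta\ord_ED+c\sigma_k(E)$ and $\sigma_k(E)\leq(\frac14+o(1))A(E)$. Thus
\[
\ord_E(4D)\geq(1+\rho)A(E).
\]
Hence the center is one of the finitely many curves through $x$ in the non-klt locus of $(X,4D)$. We may assume that it is a fixed curve $C$. At its generic point, the multiplier ideal of $4D$ contains a fixed power $I_C^l$. Thus
\begin{equation}\label{eqBalanced}
\rho A(E)\leq l\ord_EI_C .
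\end{equation}

Propositions~\ref{propUpper} and~\ref{propLower} give $K\cdot C\leq1$ and $2g-2\leq3K\cdot C$. So $g=2$, and there is no room for the further 2 in Proposition~\ref{propUpper}(3). Thus the components of the preimage of $C$ in any cover are disjoint.

It remains to show that $K\cdot C<1$ if $\Pi(C)\neq\hp(X)$. In that case there is a nontrivial cover $X'$ on which the preimage of $C$ is $C'\sqcup C''$ with $C'\cong C$. We identify the formal neighborhoods of $C'$ and $C$. This defines $\ord_E$ and $j_x$ on $R'_{m'}=H^0(m'K_{X'})$. By \eqref{eqBalanced} and the analogue of \eqref{eqIzumi} on $X'$, there is a constant $c_1$ with
\[
\ord_Es\leq c_1m'\ord_EI_C\qquad(0\neq s\in R'_{m'}).
\]
Since $K_{X'}$ is ample, there is a constant $c_2>0$ such that
\[
H^0\bigl(m_2K_{X'}\otimes I_{C''}^{\lceil c_2m_2\rceil}\bigr)\to H^0(C',m_2K_{X'})
\]
is surjective for large $m_2$. Choose $u$ in the source with $j_x(u)/m_2$ close to $K\cdot C$.

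Put $t=c_2/(c_1+c_2)$, and let $m'=m-lm_2<tm$. For $0\neq s\in R'_{m'}$, the trace of $u^ls$ lies in $R_m$. Along $C$ it differs from $u^ls$ by terms of larger $\ord_E$. So for these $m'$, we may replace $h(m')=P_{m'}$ in \eqref{eqCount} by $\dim R'_{m'}\geq2P_{m'}$. Thus
\[
J_x\geq\tfrac14(1+t^4)K\cdot C-o(1).
\]
Since $t$ does not depend on $\eta$, we obtain $(1+t^4)K\cdot C\leq1$.
\end{proof}

\section{Volume inequalities}\label{secVol}

In Sections~\ref{secVol}--\ref{secSub}, $X$ is a canonical 3-fold with $q(X)=0$ and with $\Gamma=\hp(X)$ infinite. We keep the notation $K$ and $V$, and write $\gamma=\gamma(X)\geq1$.

Choose a cofinal tower of Galois covers $X_i\to X$ of degree $d_i$, with $X_1$ as in Theorem~\ref{thmSh}. Let $\Sigma_i\to\Sigma_1$ be the corresponding covers. Let $f_i$ be the map to $\Sigma_i$ from a smooth model of $X_i$. The first proposition follows Koll\'ar's method in \cite{Kol}.

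\begin{proposition}\label{propJets}
Fix $h$. For large $i$, the sections of $f_{i*}\omega^{\otimes2}$ generate $h$-jets at a very general point of $\Sigma_i$. In particular, $P_2(X)\geq1$.
\end{proposition}

\begin{proof}
Let $L$ be ample on $\Sigma_1$, with pullback $L_i$ to $\Sigma_i$. Positive-dimensional subvarieties of bounded degree through a very general point of $\Sigma_1$ form finitely many families. Each has infinite image in $\hp(\Sigma_1)$. So the least degree of such a subvariety of $\Sigma_i$ tends to infinity. By \cite[Theorem 3.1]{EKL}, so does the Seshadri constant of $L_i$ at a very general point.

For a small fixed $\epsilon$, the pullback of $K$ is the sum of $\epsilon f_1^*L$, a nef and big $\bQ$-divisor, and a small effective $\bQ$-divisor. For large $i$, some divisor $\bQ$-linearly equivalent to $\epsilon L_i$ has an isolated non-klt point of multiplicity at least $h+3$ at the given point. Apply Nadel vanishing to its pullback.
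\end{proof}

The base ideals of the bicanonical systems of the $X_i$ descend to an increasing sequence of ideals on a resolution of $X$. This sequence stabilizes. So on a suitable resolution $\pi:W\to X$ there is a nef Cartier divisor $M\leq2\pi^*K$ whose pullback $M_i$ is the moving part of $|2K_{X_i}|$ for large $i$. We have $h^0(M_i)=d_iP_2$, and $M^3\leq8V$ is an integer.

\begin{proposition}\label{propGamma23}
If $\gamma\geq2$, then $M^3\geq6P_2$. If equality holds, then $P_4\geq8P_2$.
\end{proposition}

\begin{proof}
Let $i\to\infty$, so that $h\to\infty$ in Proposition~\ref{propJets}.

\medskip
\textbf{Case 1}. $\gamma=3$.

Let $U\subset\bZ^3$ be the set of leading exponents of $H^0(M_i)$ at a very general point. Let $\Delta\supset U$ be the body of $M_i$, of volume $d_iM^3/6$. It contains the standard simplex of size $h$. So for fixed $t>0$, any translate of $t\Delta$ contains $(t^3+o(1))\vol\Delta$ lattice points. Since $|U|=d_iP_2$, we get $M^3\geq6P_2$.

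If equality holds, then $U$ misses only $o(d_i)$ lattice points of $\Delta$. Shrink $2\Delta$ about its centroid by the factor $1-\epsilon$, and let $p$ be a lattice point of the result. Then $\Delta\cap(p-\Delta)$ contains a translate of $\frac\epsilon3\Delta$. Thus $p\in U+U$ for large $i$. Hence $d_iP_4\geq|U+U|\geq(8-o(1))d_iP_2$.

\medskip
\textbf{Case 2}. $\gamma=2$.

Let $F$ be a very general fiber of $f_i$, of genus $g$. Then $M_i|_F=2K_F$, and $M$ is big. We take leading exponents first in coordinates on $\Sigma_i$ and then at a point of $F$. Let $\Delta\subset\mathbb R^2\times\mathbb R$ be the body of $M_i$. Let $Q$ be its projection to $\mathbb R^2$, and let $\ell(p)$ be the length of its fiber over $p\in Q$. The function $\ell$ is concave, and $\ell(0)=4g-4\geq4$.

For $p\in\bZ^2$, the leading coefficients with exponent $p$ form a subspace $U_p\subset H^0(2K_F)$. We have $\sum\dim U_p=d_iP_2$. The moving part of $U_p$ has degree at most $\ell(p)$. To see this, multiply a high power of $U_p$ by a fixed system $|aM_i||_F$ that is birational on $F$, and pass to the limit. Since $g\geq2$, it follows that
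\[
\dim U_p\leq\#\{j\in\{0,2,4,5,6,\dots\}\mid j\leq\ell(p)\}.
\]

Let $a(t)$ be the area of $\{\ell\geq t\}$. The body $Q$ has area $O(d_i)$ and contains the standard triangle of size $h$. So its perimeter is $o(d_i)$. Thus
\[
d_iP_2\leq a(0)+a(2)+a(4)+\sum_{j\geq5}a(j)+o(d_i).
\]
The function $\sqrt a$ is concave and decreasing on $[0,4]$. Put $x_j=\sqrt{a(2j)}$, so that $x_0\leq2x_1$ and $x_2\leq x_1$. Then
\[
\int_0^4a\,dt-\sum_{j=0}^2x_j^2\geq\frac{x_0(2x_1-x_0)+x_1^2+x_2(2x_1-x_2)}3\geq\frac{a(0)}{12}.
\]
Also $a(j)\leq\int_{j-1}^ja\,dt$ and $(3g-3)a(0)\geq d_iP_2-o(d_i)$. Since $\int a\,dt=d_iM^3/6$, we get $M^3>6P_2$.
\end{proof}

When $\gamma\leq2$, we call $X$ \emph{flat} if $\Sigma_i$ is birational to an abelian variety for large $i$.

\begin{proposition}\label{propNonflat}
Assume that $\gamma\leq2$ and $X$ is not flat. Then $V\geq3$. Moreover, $K\cdot C\geq1$ for every curve $C$ through a very general point with $\Pi(C)$ open.
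\end{proposition}

\begin{proof}
Every curve through a very general point of $\Sigma_1$ has infinite image in $\hp(\Sigma_1)$. By the classification of surfaces, for large $i$ either $\Sigma_i$ is of general type, or it is a properly elliptic surface over a curve of genus at least 2. So $X_i$ has a Galois equivariant rational fibration onto a minimal curve or surface $Y$ of general type.

The pullback of $K_Y$ descends to a nef Cartier divisor $L$ on a resolution $W$ of $X$. By Kawamata's product formula (\cite[Appendix]{Zha}), $V\geq3K_W\cdot L^2$ if $\dim Y=2$, and $V\geq3K^2\cdot L$ if $\dim Y=1$. Both intersection numbers are positive integers. Indeed, the second one is the second difference of $\chi(mK+L)-\chi(mK)$ as a function of $m$. Thus $V\geq3$.

By weak positivity, $\pi^*K-L$ is pseudo-effective. Thus $K\cdot C\geq L\cdot C\geq1$.
\end{proof}

For the rest of this section, let $\gamma=1$. Then $\sh$ is a morphism $X\to\bP^1$. Let $F$ be its general fiber, and put $\chi_F=\chi(\OO_F)$. The Galois covering $\Sigma_1\to\bP^1$ is ramified, and the normalized base change of $X$ is a cover of $X$. If $X$ is flat, we divide $\Sigma_1$ by the translations in the Galois group. This gives an elliptic curve $A$, a cyclic cover $\widetilde X\to X$ with group $G$ of order $e\in\{2,3,4,6\}$, and a fibration $f:\widetilde X\to A$ with fiber $F$.

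\begin{proposition}\label{propDiv}
Each ramification index of $\Sigma_1\to\bP^1$ divides $K_F^2$ and $\chi_F$. In particular, $K_F^2\geq2$ and $p_g(F)>0$. If $X$ is flat, then $e$ divides $K_F^2$ and $\chi_F$, and the stabilizer of each $b\in A$ acts on the fiber of $f_*\omega^{[2]}$ at $b$ by a multiple of the regular representation.
\end{proposition}

\begin{proof}
Work on either base change, and let $F_b$ be the fiber over $b$. The stabilizer of $b$ acts freely on the 3-fold. Let $m\geq2$. By vanishing and the Lefschetz formula, $H^0(mK)$ and $H^0(mK+F_b)$ are multiples of its regular representation. So is their quotient, which has dimension $\binom m2K_F^2+\chi_F$. Now take $m=2,3,4$.
\end{proof}

By Theorem~\ref{thmSurf}(1), either $K_F^2\geq\chi_F$ or $(K_F^2,p_g(F))=(2,3)$.

\begin{proposition}\label{prop23}
If $X$ is flat and $(K_F^2,p_g(F))=(2,3)$, then $V\geq2$.
\end{proposition}

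\begin{proof}
Here $e=2$. The bundle $\mathcal A=f_*\omega$ is nef of rank 3 (\cite{Fuj}), and $\Sym^2\mathcal A\to f_*\omega^{[2]}$ is generically bijective. At the four fixed points in $A$, the involution has nonzero trace on the source and trace zero on the target. So there is an intermediate bundle $\cE'$ that contains $\Sym^2\mathcal A$ with colength one at each of these points. It is nef.

The bundle $\cE'$ generates a nef line bundle on the blow-up of $\bP(\mathcal A)$ along four conics, one in each of these fibers. Its degree is $8\deg\mathcal A+4\cdot4\geq16$. Since $\widetilde X\dashrightarrow\bP(\mathcal A)$ has degree 2, we get $8eV\geq32$.
\end{proof}

Assume now that $X$ is flat and $K_F^2\geq\chi_F$. We use the method of Gang Xiao and Koji Ohno (\cite{Xiao,Ohno}). The bundle $\cE=f_*\omega^{[2]}$ has rank $\rho=K_F^2+\chi_F$. By vanishing, it is ample of degree $eP_2$. Let $\cE_1\subset\dots\subset\cE_l=\cE$ be its Harder--Narasimhan filtration, with ranks $r_j$ and slopes $\mu_1>\dots>\mu_l>0$.

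On an equivariant resolution, $\cE_j$ generates a line bundle $N_j$, and $L_j=N_j-\mu_jF$ is nef. Put $N=N_l$, $H_j=N_j|_F$ and $H=H_l=2K_F$. Then $H^2\geq2\rho$. Since $N$ descends to a resolution of $X$, the number $N^3/e\leq8V$ is an integer.

For $j<j'$, the class $L_{j'}-L_j-(\mu_j-\mu_{j'})F$ is effective. Thus
\begin{gather}
N^3=L_l^3+3\mu_lH^2,\label{eqX0}\\
L_{j'}^3\geq L_j^3+(\mu_j-\mu_{j'})(H_{j'}^2+H_{j'}H_j+H_j^2),\label{eqX1}\\
L_l^3\geq\sum_{j<l}(\mu_j-\mu_{j+1})(HH_j+HH_{j+1}).\label{eqX2}
\end{gather}
We compare these with $\deg\cE=\rho\mu_l+\sum_{j<l}r_j(\mu_j-\mu_{j+1})$.

A general curve in $|H|$ has canonical divisor $3K_F$. It is not hyperelliptic, by Theorem~\ref{thmSurf}(2). For $j<l$, the divisor $H_j$ is special on this curve and has at least $r_j$ sections. Since $HH_j$ is even, Clifford's theorem gives
\begin{equation}\label{eqCliff}
HH_j\geq2r_j\qquad(2\leq r_j<\rho).
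\end{equation}
Thus $HH_j+HH_{j+1}\geq4r_j$ for all $j<l$. By \eqref{eqX0} and \eqref{eqX2},
\begin{equation}\label{eqFour}
N^3\geq4(eP_2-\rho\mu_l)+3\mu_lH^2>4eP_2 .
\end{equation}

Collecting all values of $\gamma$, we obtain the following.

\begin{corollary}\label{coroP2}
If $P_2(X)\geq2$, then $V\geq\frac98$. \qed
\end{corollary}

\section{Proof of \texorpdfstring{Theorem~\ref{thmVol}}{Theorem 1.2}}\label{secP2}

In this section we assume $V<\frac98$. Then $P_2=1$. If $\gamma\leq2$, then $X$ is flat. If $\gamma=1$, then $K_F^2\geq\chi_F$.

\begin{proposition}\label{propChi}
We have $\chi(\OO_X)=0$. In particular, $p_g(X)>0$.
\end{proposition}

\begin{proof}
Reid's Riemann--Roch formula (\cite{YPG}) gives $1=P_2>-3\chi(\OO_X)$. So $\chi(\OO_X)\geq0$. Assume that $\chi(\OO_X)\geq1$. Then a cover of degree $d$ has at least $d-1$ independent 2-forms. By Theorem~\ref{thmSS}, every subsheaf of $\Omega^{[2]}$ on this cover has slope at most $\frac23dV$ with respect to $K$.

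\medskip
\textbf{Case 1}. $\gamma=1$.

If $q(F)=0$, then $\chi(\omega_{\widetilde X})=\deg f_*\omega\geq0$, a contradiction. If $q(F)>0$, then $f_*\Omega^{[2]}$ has rank at most $p_g(F)+q(F)\leq K_F^2$. Pulling back by isogenies, we see that its maximal slope is at least $e/K_F^2$. Its maximal destabilizing subbundle generates a subsheaf of $\Omega^{[2]}_{\widetilde X}$ of slope at least $e$. Thus $V\geq\frac32$, a contradiction.

\medskip
\textbf{Case 2}. $\gamma=2$.

A smooth model of $X_i$ has a fibration $f$ onto an abelian surface, and $R^1f_*\omega$ is trivial. By generic vanishing, $\chi(\omega_{X_i})=\chi(f_*\omega)\geq0$, a contradiction.

\medskip
\textbf{Case 3}. $\gamma=3$.

Let $\cG\subset\Omega^{[2]}_{X_i}$ be generated by the global sections, and let $r\leq3$ be its rank. Choose a frame $e_1,\dots,e_r$ at a very general point. Order the terms $z^pe_j$ first by $p$ and then by $j$. Let $U_j$ be the set of $p$ such that $z^pe_j$ is the leading term of a section. Then $\sum|U_j|\geq d_i-1$.

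Fix a rational $\epsilon>0$. By Proposition~\ref{propJets}, the body of $\epsilon K_{X_i}$ contains the unit cube for large $i$. Consider the body of the algebra $\bigoplus_mH^0(\Sym^{[m]}\cG\otimes\OO(\epsilon mK))$. It lies over the simplex $\sum\alpha_j=1$. Its fiber over $\alpha$ contains $\sum\alpha_j(\operatorname{conv}U_j+[0,1]^3)$, which has volume at least $\sum\alpha_j^3|U_j|$. The mean of $\alpha_j^3$ on the simplex is at least $\frac1{10}$.

On the other hand, $\mu_{\max}(\Sym^{[m]}\cG)\leq m\mu_{\max}(\cG)$. Let $m\to\infty$ in Theorem~\ref{thmSS}. We get
\[
\frac{d_i-1}{10}\leq\frac16\Bigl(\frac23+\epsilon\Bigr)^3d_iV .
\]
Thus $V>2$, a contradiction.
\end{proof}

Let $\{(b,r)\}$ be the Reid basket of a minimal model. Since $\chi(\OO_X)=0$ and $P_2=1$, Reid's formula gives
\begin{equation}\label{eqRR}
V=2-\sum\frac{b(r-b)}r,\qquad P_4=14-\sum\bigl(4b-\max\{0,3b-r\}\bigr).
\end{equation}

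\begin{proof}[Proof of Theorem~\ref{thmVol}]
Assume that $V<1$. Then $\sum b\geq2$, and the basket is not $\{2\times(1,2)\}$. By \eqref{eqRR}, $V\leq\frac56$ and $P_4\leq7$. Thus $M^3\leq6$. By Proposition~\ref{propGamma23}, $\gamma=1$.

We use the notation at the end of Section~\ref{secVol}. We have $\deg\cE=e$ and $N^3\leq6e$. Each Harder--Narasimhan quotient has degree at least 1, so $l\leq e$. By \eqref{eqX0} and \eqref{eqX1},
\begin{equation}\label{eqTop}
N^3\geq(\mu_1+2\mu_l)H^2+(\mu_1-\mu_l)HH_1 .
\end{equation}

\medskip
\textbf{Case 1}. $q(F)>0$.

By Theorem~\ref{thmSurf}(1), $H^2\geq\frac83\rho$. Also $\rho\geq(e-1)/\mu_1+1/\mu_l$. By the Cauchy--Schwarz inequality,
\[
(\mu_1+2\mu_l)H^2\geq\tfrac83(\sqrt{e-1}+\sqrt2)^2 .
\]
This exceeds $6e$ for $e\leq4$. So $e=6$, and then it exceeds $35.5$.

By \eqref{eqFour}, $\rho\mu_l\leq3$. Thus $\mu_1\geq2\mu_l$. If $r_1\geq2$, the last term of \eqref{eqTop} is at least $\mu_1r_1\geq1$. If $r_1=1$, then $N^3\geq H^2\geq48$. Both contradict $N^3\leq36$.

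\medskip
\textbf{Case 2}. $q(F)=0$.

Here $\deg f_*\omega=\chi(\omega_{\widetilde X})=0$. So $f_*\omega$ is a sum of line bundles of degree 0, and $H^1(\omega_{\widetilde X})\cong H^0(\omega_{\widetilde X})\otimes H^1(\OO_A)$. Let $\xi$ be the faithful character of $G$ on $H^1(\OO_A)$. The Lefschetz formula reads
\[
(1-\xi)\bigl(H^0(\omega_{\widetilde X})+\xi^{-1}\bigr)=0 .
\]
Thus $H^0(\omega_{\widetilde X})$ contains every character other than $\xi^{-1}$. If $e=4$ or $6$, it contains the characters of orders 1 and 2. Squaring then gives $P_2\geq2$. Hence $e\leq3$.

Let $j<l$. If the system given by $\cE_j$ on $F$ defines a generically finite map, then $H_j^2\geq2r_j-4$. Otherwise $HH_j\geq4r_j-4$, by Theorem~\ref{thmSurf}(5). With \eqref{eqCliff}, we have $HH_j+H_j^2\geq4r_j-4$ in both cases. Also $\rho-r_j\geq3$, since $\mu_l<e/\rho\leq\frac12$. Thus
\begin{equation}\label{eqSix}
H^2+HH_j+H_j^2\geq2\rho+4r_j-4>6r_j .
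\end{equation}

\medskip
\textbf{Case 2-1}. $l=2$.

By \eqref{eqX0}, \eqref{eqX1} and \eqref{eqSix}, $N^3>6e$, a contradiction.

\medskip
\textbf{Case 2-2}. $l=3$.

Then $e=3$, and the three quotients have degree 1 and ranks $a<b<c$. If $a\leq2$, then \eqref{eqTop} gives $N^3\geq H^2(\frac1a+\frac2c)>18$. Here we use that $3$ divides $\rho$, and that $H^2=24$ when $\rho=9$. So $a\geq3$.

If $H_2^2=0$, then $HH_2+H^2>6r_2$ by \eqref{eqSix}, and $HH_1+HH_2>6r_1$ by \eqref{eqCliff}. Then \eqref{eqX2} gives $N^3>18$.

So $H_2^2\geq2r_2-4$. Clifford's theorem on a general curve of this system gives $H_1H_2\geq2a-2$. The Hodge index theorem gives $HH_2>2r_2$, and hence $HH_2\geq2r_2+2$. Apply \eqref{eqX1} twice:
\[
N^3-18\geq(2c-2)\frac{c-b}{bc}-\bigl(6-2(b-a)\bigr)\frac{b-a}{ab}\geq\frac8{5b}-\frac4{3b}>0 .
\]
This is a contradiction.

\medskip
\textbf{Case 2-3}. $l=1$.

By \eqref{eqX0}, $N^3=6e$ and $L_1^3=0$. So $V\geq\frac34$. By \eqref{eqRR}, the basket is $\{(1,2),(1,3)\}$, $\{(2,5)\}$ or $\{(1,2),(1,4)\}$. The volume is $\frac56$, $\frac45$ or $\frac34$ respectively.

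Descend $N$ to a divisor $N_0$ on a resolution $\pi$ of a minimal model of $X$, and put $Z=2\pi^*K-N_0\geq0$. Since $2K$ is not Cartier, $Z\neq0$. Thus $6=N_0^3<8V$ by \cite{FKL}, which excludes the third basket. Let $r=3$ or $5$ be the largest index. The Khovanskii--Teissier inequality gives
\[
0<Z\cdot N_0^2\leq8V-6=\frac2r .
\]

Let $T$ be a component of $Z$ with $N_0^2\cdot T>0$. Its coefficient is less than 1. So $T$ lies over the cyclic quotient point of index $r$, and its coefficient is $\frac1r$ or $\frac2r$. Local sections of $2K$ at this point are semi-invariant functions. Their terms of order $\frac1r$ along $T$ are linear, and at most two coordinates have the same weight. So the coefficient $\frac1r$ would force $N_0^2\cdot T=0$. Thus the coefficient is $\frac2r$, and $N_0^2\cdot T=1$.

It follows that some fiber of the image $Y\subset\bP(\cE)$ of $\widetilde X$ contains a plane. The general fiber does not, since it is irreducible and spans $\bP^{\rho-1}$ with $\rho\geq4$.

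Let $d$ be the degree of these fibers. Their Chow forms give a line subbundle $\mathcal C$ of the semistable bundle $(\Sym^d\cE^\vee)^{\otimes3}$. Since $L_1^3=0$, the two have the same slope. Containing a plane is a closed $\mathrm{GL}_\rho$-invariant condition on Chow forms. Its equations of degree $j$ give a map to $\mathcal C^{-j}$ from a semistable bundle of the same slope. Such a map is zero or surjective. So the condition holds for all fibers or for none, a contradiction.
\end{proof}

\section{Subvarieties of small degree}\label{secSub}

\begin{proposition}\label{propOpen}
Let $C$ be a curve through a very general point. If $\Pi(C)$ is not open in $\Gamma$, then $K\cdot C\geq2$.
\end{proposition}

\begin{proof}
The fundamental group of the total space of the covering family has open image in $\Gamma$, and this image normalizes $\Pi(C)$. On the corresponding cover, $\sh^{\Pi(C)}$ is non-constant and contracts the lifted curves. Its general fiber $F$ satisfies $K_F=K|_F$. If $F$ is a curve, or a surface with $K_F^2\geq2$, we are done. If $K_F^2=1$, then $\hp(F)$ is finite. Then $\gamma=1$, and we contradict Proposition~\ref{propDiv}.
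\end{proof}

\begin{proposition}\label{propSurface}
Every surface $S$ through a very general point satisfies $K^2\cdot S>\theta(1/V)^{-2}$.
\end{proposition}

\begin{proof}
Assume that $s=K^2\cdot S\leq\theta(1/V)^{-2}\leq1$. On $\widetilde S$, let $H$ be the pullback of $K$, and let $K_0$ be the pullback of the canonical divisor of the minimal model. Put $v=K_0^2$.

Suppose that $\widetilde S$ lifts to a cover $X'$ of degree $d\geq1$, with image $S'$. Apply adjunction and the Hodge index theorem on a general pluricanonical hyperplane section of $X'$. We get
\begin{equation}\label{eqHodge}
\sqrt{sv}\leq HK_0\leq s+K\cdot S'^2\leq s+\frac{s^2}{dV}.
\end{equation}
If the last two inequalities are equalities, then $S'$ is $\bQ$-Cartier and numerically proportional to $K$, by \cite{RS}. Moreover, its different vanishes. So in that case $S'$ is normal, with $K_{S'}=(K+S')|_{S'}$.

Take $d=1$. If $V\geq\frac98$, then $\sqrt s\leq\theta(\frac89)^{-1}<0.94$, and \eqref{eqHodge} gives $v\leq2$. If $V<\frac98$, then $v\leq4$. In this case $p_g(\widetilde S)>0$, because $p_g(X)>0$ and $S$ moves.

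\medskip
\textbf{Case 1}. $q(\widetilde S)=0$.

Then $v<\frac83\chi(\OO_{\widetilde S})$, so $\hp(\widetilde S)$ is finite. Thus $\gamma=1$ and $S$ is a general fiber of $\sh$. By Proposition~\ref{propDiv}, $s\geq2$, a contradiction.

\medskip
\textbf{Case 2}. $q(\widetilde S)>0$ and $v=4$.

Equality holds throughout \eqref{eqHodge} with $d=1$. So $S$ is a normal ample divisor and $K_0\equiv2H$. Thus $S$ is the canonical model of $\widetilde S$. By Kawamata--Viehweg vanishing, $q(\widetilde S)=q(X)=0$, a contradiction.

\medskip
\textbf{Case 3}. $q(\widetilde S)>0$ and $v\leq3$.

The infinite group $\Gamma$ has finite abelianization. By Theorem~\ref{thmSurf}(4), $\Pi(S)\neq\Gamma$. So we may take $d\geq2$ in \eqref{eqHodge}, which gives $v=2$.

Let $C$ be a general Albanese fiber of $\widetilde S$. It has genus 2 and moves in a covering family on $X$, so $HC\leq2$. By Proposition~\ref{propOpen}, $HC=2=K_0C$. Thus $(K_0-H)^2\leq0$, and
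\[
2\leq2HK_0-s\leq s+\frac{2s^2}{dV}\leq2 .
\]
So $s=V=1$, the subgroup $\Pi(S)$ has index 2, and $S'$ is normal with $K_{S'}\equiv\frac32K|_{S'}$. The Albanese morphism of $X'$ is non-constant on $S'$. Hence $C$ avoids the singular points of $S'$, and $2=K_{S'}\cdot C=3$. This is a contradiction.
\end{proof}

\begin{proposition}\label{propCurve}
Let $C$ be a curve of genus 2 through a very general point. Assume that $K\cdot C<1$ or $K\cdot C=V=1$. Then $K\cdot C=1$ and $\Pi(C)\neq\Gamma$.
\end{proposition}

\begin{proof}
We may take $C$ to be a very general member of a covering family $\mathcal C\to T$ of smooth curves mapping to $X$, with $\dim T=2$. By Proposition~\ref{propOpen}, $\Pi=\Pi(C)$ is open. Let $X'$ be the corresponding cover.

It suffices to prove that $q(X')>0$. Indeed, then $\Pi\neq\Gamma$. For each torsion $P\in\operatorname{Pic}^0(X')$, we have $h^0(2K_{X'}+P)>0$. So $(M+P)|_C$ is effective for these $P$, and hence for all $P$. The theta divisor of $C$ contains no translate of a nonzero abelian variety. Thus $2K\cdot C\geq M\cdot C\geq2$.

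Assume that $q(X')=0$, so that $\Pi$ has finite abelianization.

\medskip
\textbf{Case 1}. The image of $T$ in $M_2$ is a surface.

Since $M_2$ is affine, the closure of the image meets the boundary $\Delta_0\cup\Delta_1$ of $\overline M_2$. If it meets $\Delta_1$, it does so in a curve, along which some elliptic component varies in moduli. Otherwise it contains a complete curve in $\Delta_0\setminus\Delta_1$. Every fiber of $\overline M_{1,2}\to\overline M_{1,1}$ is irreducible and meets the preimage of $\Delta_1$. So along this curve the elliptic normalization varies in moduli.

After an alteration, extend $\mathcal C$ to a stable family over a smooth projective base with normal crossing boundary. Its total space is klt, so its algebraic fundamental group maps to $\Gamma$. The fiber of a non-isotrivial elliptic surface with a section has trivial image in the fundamental group. So $\Pi$ is a quotient of the group of a boundary fiber with one elliptic component killed. Thus $\Pi$ is abelian, a contradiction.

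\medskip
\textbf{Case 2}. The image of $T$ in $M_2$ is not a surface, and $\gamma=3$.

There is a subfamily $C\times B\dashrightarrow X'$ with 2-dimensional image. The groups of the curves $\{c\}\times B$ have infinite image in $\Pi$. This image lies in the center $Z$ of $\Pi$.

So these curves lie in the fibers $F$ of $\sh^Z$ on a smooth model of $X'$. The group $\Pi(F)$ is infinite, and $\Pi(F)\cap Z$ has finite index in it. The transfer $\Pi(F)\to\Pi(F)\cap Z$ has infinite image and is invariant under conjugation by $\Pi$. Thus $H^1(F,\bQ)$ has a nonzero monodromy invariant class. By the invariant cycle theorem, $q(X')>0$, a contradiction.

\medskip
In the remaining cases $\gamma\leq2$, and $X$ is flat by Proposition~\ref{propNonflat}. The 1-forms of the abelian variety $\Sigma_i$ define a local system $\bE$ on $X$ of rank $\gamma$, with finite monodromy. Since $q(X')=0$, we have $H^0(C,\bE)=0$.

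\medskip
\textbf{Case 3}. $\gamma\leq2$ and the family is not isotrivial.

Choose a non-isotrivial stable subfamily $g:Y\to B$ over a complete curve. After base change it has six Weierstrass sections $W_j$, and $\bE$ has the same monodromy group on $Y$ as on $C$. Put $\lambda=\deg g_*\omega_{Y/B}>0$. Let $\bE'$ be an irreducible summand of $\bE|_Y$, of rank $r$.

By Riemann--Roch, $g_*(\omega_{Y/B}\otimes\bE'^\vee)$ has rank $r$ and degree $r\lambda$. The 1-forms pulled back from $\Sigma_i$ give it a trivial direct summand (\cite{Fuj}). So $r=2$, and the complement is a line bundle $\mathcal L$ of degree $2\lambda$.

The standard relations in genus 2 are
\[
\sum W_j\equiv3\omega_{Y/B}-(\lambda+\delta_1)C,\qquad\omega_{Y/B}^2=2\lambda+\delta_1,\qquad10\lambda=\delta_0+2\delta_1 .
\]
They give $\sum\omega_{Y/B}\cdot W_j=4\lambda+\delta_1\leq9\lambda$. All terms are non-negative, so two of them are less than $2\lambda$. The map $g^*\mathcal L\to\omega_{Y/B}\otimes\bE'^\vee$ vanishes along these two sections. Thus the stable bundle $\bE'^\vee\otimes\OO_C$ of degree 0 contains a line bundle of degree 0, a contradiction.

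\medskip
\textbf{Case 4}. $\gamma\leq2$ and the family is isotrivial.

We may assume $\mathcal C=C\times T$. The image of $\hp(T)$ commutes with $\Pi$, and $\Pi$ has no invariants in $H_1(\Sigma_i,\bQ)$. So $\sh$ contracts each $\{c\}\times T$, and $\gamma=1$.

The surface $T$ has only finitely many dominant maps to surfaces of general type, up to birational equivalence (\cite{Mae}). So the map $C\times T\dashrightarrow X$ factors through $C\times F$, where $F$ is now the minimal model of the fiber. It follows that $X$ is birational to $(C_0\times F)/G_0$, where $G_0$ acts faithfully on both factors and our curves are the images of the $C_0\times\{p\}$. Thus $C_0=C$.

Let $n_c$ be the ramification index of $C\times_X\widetilde X\to A$ over $c\in C$. Then $\sum(n_c-1)=2$. Since $\widetilde X\to X$ is \'etale, the stabilizer of any point $(c,p)$ has order dividing $n_c$.

If all $n_c\leq2$, then the quotient has canonical singularities, and $K\cdot C=2$. Otherwise there is a single point $c$ with $n_c=3$. Let $D\subset F$ be an invariant curve containing all points with nontrivial stabilizer. A divisor over the quotient with log discrepancy less than 1 has log discrepancy $\frac23$. Both $\{c\}\times F$ and $C\times D$ have order at least $\frac13$ along it. So for small $\epsilon>0$, the invariant sections of multiples of
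\[
(K_C-(1-\epsilon)c)\boxtimes(K_F-\epsilon D)
\]
are pluricanonical forms on $X$. Thus $K\cdot C\geq1+\epsilon$, a contradiction.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thmMain}}{Theorem 1.1}}\label{secEnd}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
By Theorem~\ref{thmIrr}, we may assume $q(X)=0$. Replace $X$ by its canonical model. By Theorem~\ref{thmVol}, $K_X^3\geq1$, so Theorem~\ref{thmCrit} applies. Proposition~\ref{propSurface} excludes (a), and Proposition~\ref{propCurve} excludes (b) and (c).
\end{proof}

Our argument needs finite covers. Wenchuan Hu and Peihan Wu constructed projective varieties with infinite fundamental group and no nontrivial finite cover (\cite{HW}). This leaves the following question.

\begin{question}
Does Theorem~\ref{thmMain} remain true if only the topological fundamental group is assumed to be infinite?
\end{question}

\end{document}
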